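\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\sa}{\mathsf a}
\newcommand{\sw}{\mathsf w}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sk}{\mathsf k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Singularity formation for the Yang--Mills--axion equations]{Singularity formation for the Yang--Mills--axion equations in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Smooth Yang--Mills fields on $\R^{1+3}$ remain smooth for all time. We show that this fails when the gauge field is coupled to an axion, although the conserved energy is still positive definite. For every compact connected gauge group of dimension at least three, and so for every non-abelian one, we construct smooth, compactly supported data of arbitrarily small energy which blow up at a finite time $T$. The axion diverges like $(T-t)^{-1}$, and a prescribed amount of energy concentrates at the scale $(T-t)^2$. The profile is an explicit solution of the strong field limit: a force-free magnetic field, confined to a ball by the gradient of the axion.
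\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact connected Lie group with an invariant inner product on its Lie algebra $\mathfrak g$. Let $a$ be a real function on $\R^{1+3}$ and let $A$ be a $\mathfrak g$-valued one-form with curvature $F=dA+\frac12[A\wedge A]$. With $E_i=F_{0i}$ and $B_i=\frac12\varepsilon_{ijk}F_{jk}$, the Yang--Mills--axion action is
\begin{equation}\label{action}
\int_{\R^{1+3}}\tfrac12\big(a_t^2-|\nabla a|^2\big)+\tfrac12\big(|E|^2-|B|^2\big)+a\,E\cdot B .
\end{equation}
A nonzero coupling constant in the last term can be removed by rescaling $a$ and the inner product. The Euler--Lagrange equations are
\begin{equation}\label{yma}
a_{tt}-\Delta a=E\cdot B,\qquad \nabla^A_tE+\operatorname{curl}_AB=\nabla a\times E-a_tB,\qquad \operatorname{div}_AE=-\nabla a\cdot B .
\end{equation}
They conserve the integral of the energy density $\mathfrak e=\frac12(a_t^2+|\nabla a|^2+|E|^2+|B|^2)$.

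We work with spherically symmetric fields. As explained in Section \ref{reform}, these can be described by three functions $a,w,e$ of $(t,r)$ with Lagrangian
\begin{equation}\label{lag}
\mc L=\tfrac12r^2(a_t^2-a_r^2)+\tfrac12\Lambda(w)\big(w_t^2-w_r^2+k^2-h^2\big)-\frac{w^2+e^2}{r^2}.
\end{equation}
Here $k=e_t+wa_t$, $h=e_r+wa_r$ and $\Lambda(w)=(1+\sqrt2gw)^{-1}$, where $g\in\R$ is a structure constant of $\mathfrak g$. The equations of motion are
\begin{equation}\label{red}
\begin{aligned}
(\Lambda h)_r-(\Lambda k)_t&=2e/r^2,\\
(r^2a_r+\Lambda wh)_r-(r^2a_t+\Lambda wk)_t&=0,\\
(\Lambda w_r)_r-(\Lambda w_t)_t&=2w/r^2+\Lambda(a_rh-a_tk)+\tfrac12\Lambda'\,(w_r^2-w_t^2+h^2-k^2).
\end{aligned}
\end{equation}

For $G=SU(3)$, the action \eqref{action} describes the axion and the gluons in the Peccei--Quinn solution of the strong CP problem \cite{PQ,We,Wi}. Without the coupling term, smooth solutions are global by the theorem of Eardley and Moncrief \cite{EM}. The coupling does not appear in the energy, but it makes the equations energy-supercritical. It is therefore natural to ask whether global regularity survives. We know of no earlier answer for any gauge group. In this paper we show that the answer is negative whenever $\dim G\ge3$.

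\subsection{The strong field limit}\label{heur}
The rescaling $(a,A_\mu)\mapsto(a,A_\mu)(\cdot/\lambda)$ preserves the abelian equations and multiplies their energy by $\lambda$. The Lie bracket breaks this symmetry, but it is of lower order at small scales. The following heuristic computation, which is not part of the proof, describes the fields when their amplitude is also large.

At large amplitude the term $h^2$ in the energy forces $wa_r\approx0$. Suppose that $a=a_0(t)$ in a ball of radius $R(t)$, and that $w=0$ and $a=a_0R/r$ outside. Inside, the last equation in \eqref{red} becomes $w_{rr}-2w/r^2+\dot a_0^2w=0$. Let $\kappa\approx4.49$ be the first positive root of $\tan\kappa=\kappa$ and set
\[
\sw_0(y)=-\frac1{\kappa\sin\kappa}\Big(\frac{\sin\kappa y}{\kappa y}-\cos\kappa y\Big).
\]
This function is positive on $(0,1)$, and
\begin{equation}\label{w0}
\sw_0''-\frac2{y^2}\sw_0+\kappa^2\sw_0=0,\qquad \sw_0(1)=0,\qquad \sw_0'(1)=-1,\qquad \int_0^1\sw_0^2=\frac1{2\kappa^2}.
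\end{equation}
The condition $w(R)=0$ gives $\dot a_0R=\kappa$. The balance of pressures $|w_r|=r|a_r|$ at $r=R$ gives $w=a_0R\,\sw_0(r/R)$. The second equation in \eqref{red} then reads $\frac d{dt}\int\dot a_0w^2\,dr=-a_0R$, that is, $\frac d{dt}(a_0R)=-\kappa$. Hence, for some $M>0$,
\[
a_0=\frac M{\kappa(T-t)},\qquad R=R_*:=\frac{\kappa^2(T-t)^2}M .
\]

\subsection{The main result}
We prove that this collapse takes place for the full equations.

\begin{theorem}\label{main}
Suppose that $\dim G\ge3$. Let $M>0$ and $E_1>4\pi M$. There exist $T>0$ and a smooth solution $(a,A)$ of \eqref{yma} on $[0,T)\times\R^3$, supported in a fixed ball and of energy less than $E_1$, such that, as $t\to T^-$,
\begin{equation}\label{asy}
\frac{\kappa(T-t)}M\,a(t,R_*\mb y)\to\min\{1,|\mb y|^{-1}\}\quad\text{locally uniformly in }\mb y\in\R^3,
\end{equation}
and $|B(t,0)|\simeq(T-t)^{-3}$. Moreover,
\begin{equation}\label{conc}
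\lim_{Y\to\infty}\lim_{t\to T^-}\int_{|\mb x|\le YR_*}\mathfrak e(t,\mb x)\,d\mb x=4\pi M .
\end{equation}
\end{theorem}

\begin{remark}[Nature of the singularity]
The quantities $a$, $|B|$ and $\mathfrak e$ are gauge invariant, so no change of gauge removes the singularity. Since $M$ is arbitrary, there is no positive energy threshold for global regularity.
\end{remark}

\begin{remark}[Scope]
The only groups not covered are $U(1)$, $U(1)^2$ and the trivial group. In particular, we do not treat axion electrodynamics with a single photon field, which does not admit our symmetry reduction. We make no claim about stability.
\end{remark}

\subsubsection{Reformulation as a semilinear wave system}\label{reform}
Put $\mb w=w\mb x/r^2$, $\mb e=e\mb x/r^2$, $\Phi=(a,\mb w,\mb e)$ and $\Box=\Delta-\pa_t^2$. We call $\Phi$ \emph{equivariant} if it has this form, and identify it with $(a,w,e)$. It is smooth when $a$, $w/r^2$ and $e/r^2$ are smooth functions of $(t,r^2)$. Let $\mb h=de+w\,da$ and $\langle du,dv\rangle=u_rv_r-u_tv_t$. Then \eqref{red} is equivalent to
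\begin{align*}
\Box a&=-r^{-2}\big(\Lambda\langle dw,\mb h\rangle+2we/r^2\big),\\
\Box\mb w&=\frac{\mb x}{r^2}\Big(\frac{2\sqrt2gw^2}{r^2}+\langle da,\mb h\rangle+\frac{\Lambda'}{2\Lambda}\big(\langle\mb h,\mb h\rangle-\langle dw,dw\rangle\big)\Big),\\
\Box\mb e&=\frac{\mb x}{r^2}\Big(\frac{2\sqrt2gwe}{r^2}-\frac{\Lambda'}\Lambda\langle dw,\mb h\rangle-\langle dw,da\rangle+\frac{2wa_r}r-w\Box a\Big).
\end{align*}
The singularities at $r=0$ are only apparent. The matrices $\frac12(\operatorname{div}\mb e\pm\nabla\mb e)$ act on radial vectors as multiplication by $e_r/r$ and $e/r^2$, and likewise for $\mb w$. Also $\Lambda-1=-\sqrt2g\Lambda\,\mb w\cdot\mb x$ and
\[
r^{-2}(w_re_r+2we/r^2)=\tfrac12(\operatorname{div}\mb w\operatorname{div}\mb e+\nabla\mb w:\nabla\mb e).
\]
After substituting for $\Box a$ in the third equation, we therefore obtain an $O(3)$-equivariant system
\begin{equation}\label{semi}
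\Box\Phi=\mb N(\mb x,\Phi,\pa\Phi),
\end{equation}
in which $\mb N$ is a polynomial in its arguments and in $\Lambda(\mb x\cdot\mb w)$. These equations are invariant under time reversal, and we will use $s=T-t$ as the time variable. The energy density is given by
\begin{equation}\label{dens}
r^2\mathfrak e=\tfrac12r^2(a_s^2+a_r^2)+\tfrac12\Lambda(w_s^2+w_r^2+k^2+h^2)+(w^2+e^2)/r^2 .
\end{equation}

\begin{theorem}\label{main2}
Let $g\in\R$, $M>0$ and $E_1>4\pi M$. There is a smooth equivariant solution of \eqref{semi} on $0<s\le T$, for some $T>0$, with the following properties. It is supported in a fixed ball, $|gw|\le\frac12$, and its energy is less than $E_1$. As $s\to0$, it satisfies \eqref{asy}, \eqref{conc} and $r^{-2}w|_{r=0}\simeq s^{-3}$, and $w(s,R_*y)/(\kappa s)\to\sw_0(y)\mb 1_{y\le1}$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{main2} implies Theorem \ref{main}]
Either $\mathfrak g$ is abelian or it contains $\mathfrak{su}(2)$. In both cases it has a subalgebra isometric to $\R^3$ with bracket $[X,Y]=gX\times Y$. Solutions with values in a subalgebra solve \eqref{yma}, so we may assume that $\mathfrak g=\R^3$. Let $n=\mb x/r$, and following Witten \cite{Wit} set
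\[
A=n\,b+\varphi\,n\times dn,\qquad b=b_0\,dt+b_1\,dr,\qquad 2\varphi+g\varphi^2=\sqrt2w,\qquad 1+g\varphi>0 .
\]
If $\varpi$ is the area form of the unit sphere, then
\[
F=n\,db-(1+g\varphi)\,b\wedge dn+d\varphi\wedge(n\times dn)+\sqrt2w\,n\,\varpi .
\]
With $f=\pa_tb_1-\pa_rb_0$, the integrand of \eqref{action} multiplied by $r^2$ is
\[
\tfrac12r^2(a_t^2-a_r^2+f^2)+\frac{b_0^2-b_1^2}\Lambda+\frac\Lambda2(w_t^2-w_r^2)-\frac{w^2}{r^2}+\sqrt2a\big((wb_1)_t-(wb_0)_r\big).
\]
Critical points of this reduced action solve \eqref{yma}. Indeed, it suffices to test against $SO(3)$-equivariant variations \cite{Pa}. The only one missing from the ansatz is $\theta(1+g\varphi)\,dn$, and it differs from the gauge variation $d_A(\theta n)$ by the variation $n\,d\theta$ of $b$.

Write $\frac12r^2f^2$ as the critical value of $\sqrt2ef-e^2/r^2$ with respect to a new variable $e$, and integrate by parts. The terms containing $b$ become $\Lambda^{-1}(b_0^2-b_1^2)-\sqrt2(kb_1-hb_0)$. They are critical at $(b_0,b_1)=-\Lambda\,(h,k)/\sqrt2$, and inserting this value gives \eqref{lag}. Thus the solution of Theorem \ref{main2} yields a solution of \eqref{yma} with energy density \eqref{dens}. It is smooth because $b_0/r$, $b_1/r^2$ and $\varphi/r^2$ are smooth in $(t,r^2)$. Finally, $|B|=\sqrt6\,|w|/r^2$ at $r=0$.
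\end{proof}

\subsection{Discussion of related results}
\subsubsection{Gauge fields without an axion}
Klainerman and Machedon \cite{KM} extended the theorem of Eardley and Moncrief for Yang--Mills fields to data of finite energy. Singularities are known to form in four space dimensions, by Krieger, Schlag and Tataru \cite{KST} and Rapha\"el and Rodnianski \cite{RR}, and in five, by Cazenave, Shatah and Tahvildar-Zadeh \cite{CST}. These singularities are modelled on an instanton or on a smooth self-similar solution. Our profile instead solves a free boundary problem.

\subsubsection{Gauge fields with an axion}
The work that we know of belongs to the physics literature. Nikitin and Kuriksha \cite{NK} study symmetries and exact solutions of the abelian equations. Berghaus, Florio, Laine and Sattler \cite{BFLS} study the classical non-abelian dynamics numerically. A homogeneous axion with constant time derivative is known to support force-free magnetic fields, see for example \cite{MAV}. The force-free field in a ball which corresponds to $\sw_0$ goes back to Chandrasekhar and Kendall \cite{CK}.

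\subsubsection{Methods}
For the five-dimensional Skyrme model, McNulty \cite{Mc} obtained blowup from an explicit solution of the strong field limit, found in \cite{CMS}, by treating the remaining terms as a perturbation which decays in rescaled variables. We use the same principle. Here the perturbation is singular, and the semigroup theory of those papers is not available. We construct an approximate solution to high order and integrate from the singular time, as in \cite{KST}, with the compactness argument of Merle \cite{Me}. Expansions and energy estimates around a moving interface appear in del Pino, Jerrard and Musso \cite{dPJM}. The use of a charge to remove a negative direction of the energy is classical \cite{GSS}.

\subsection{Outline of the proof}
Let $\ep\simeq s$ be the reciprocal of the amplitude of the axion. The profile of Section \ref{heur} has a corner at $r=R$, which the full equations smooth out in a layer of relative width $\sqrt\ep$. Section \ref{resc} identifies the limiting equations in the layer and away from it. In Section \ref{layer} we construct the layer by a shooting argument and show that its second variation is positive modulo translations. In Section \ref{approx} we invert the two limiting problems alternately and obtain a solution up to an error $O(s^\infty)$.

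To remove the error, we need an estimate for the linearized equation which loses only a power of $s$. Standard energy estimates lose the exponential of a power of $1/s$. In Section \ref{exact} we construct a multiplier which follows the motion and the thinning of the layer, and which preserves the linearization of the stiff constraint $de+w\,da\approx0$. The resulting energy changes at the rate $O(1/s)$. It is coercive up to two quantities which change at the same rate.

\subsection{Notation and conventions}
Implicit constants may depend on $M$ and $g$. A function is $O(s^\infty)$ if all its derivatives are $O(s^N)$ for every $N$.

\subsubsection{Function spaces}
On a line or half-line, $S^m$ is the space of smooth functions with $|f^{(j)}(x)|\lesssim_j\langle x\rangle^{m-j}$ for all $j$. The subspace $S^m_-$ consists of those which also decay rapidly, with all derivatives, as $x\to+\infty$.

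\section{Formulation in rescaled variables}\label{resc}
Let $R$ and $\ep$ be positive functions of $s$, and define
\[
\sigma=\frac R\ep,\quad \beta=\frac{\sigma\dot\ep}\ep,\quad \gamma=\dot\sigma,\quad \ep=\sqrt2\delta^2,\quad y=\frac rR,\quad z=\frac{y^2-1}2,\quad x=\frac z\delta,\quad \rho=\sqrt{z^2+\delta^2}.
\]
We take $\delta$ as the independent variable and regard $\beta(\delta)$ and $\gamma(\delta)$ as unknowns. They will equal $\kappa+O(\delta^{3/4})$, and we recover $\sigma$ and $s$ from
\begin{equation}\label{time}
\sigma=M\ep\exp\int_0^\ep\Big(\frac\gamma\beta-1\Big)\frac{d\ep'}{\ep'},\qquad s=\int_0^\ep\frac\sigma\beta\,\frac{d\ep'}{\ep'} .
\end{equation}
Then $\sigma\sim\kappa s$, $\ep\sim\kappa s/M$ and $R\sim R_*$. Set
\[
a=\sa/\ep,\qquad w=\sigma\sw,\qquad e=\sigma\se,\qquad k=\sk/\ep,\qquad h=\sh .
\]
With $\mc T=\sigma\pa_s=\frac\beta2\delta\pa_\delta-(\beta+\gamma)y\pa_y$ and $\Omega=(\mc T-\beta)\sa$, we have $\sk=\sw\Omega+\ep(\mc T+\gamma)\se$. We use this as the definition of $\sk$, but keep $\sh$ as an independent unknown. For $U=(\sa,\sw,\se,\sh,\beta,\gamma)$ on $0\le y\le2$, put
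\begin{align*}
\mc F_1&=\sw\sa_y+\ep\se_y-\ep^2\sh-\ep y\mc F_2,\\
\mc F_2&=2\se/y^2-\ep(\Lambda\sh)_y+\ep(\mc T-\beta)(\Lambda\sk),\\
\mc F_3&=(y^2\sa_y+\Lambda\sw\sh)_y-(\mc T+\gamma-\beta)(\Lambda\sw\sk+\ep^2y^2\Omega),\\
\mc F_4&=(\Lambda\sw_y)_y-2\sw/y^2-\Lambda(\sa_y\sh-\Omega\sk)-\ep^2\mc T\big(\Lambda(\mc T+\gamma)\sw\big)\\
&\qquad-\tfrac12\sigma\Lambda'\big(\sw_y^2-\sk^2+\ep^2\sh^2-\ep^2((\mc T+\gamma)\sw)^2\big),\\
\mc F_5&=\big((y\sa)_y-\ep(\mc T+\gamma)(y\sa)\big)\big|_{y=2},
\end{align*}
where $\Lambda$ and $\Lambda'$ are evaluated at $\sigma\sw$. The equations $\mc F_1=\dots=\mc F_4=0$ are equivalent to \eqref{red} together with the definition of $h$. The equation $\mc F_5=0$ is the radiation condition $(\pa_r-\pa_s)(ra)=0$ at $r=2R$.

\subsection{The two limiting systems}
Setting $\ep=\sigma=0$ gives the \emph{bulk system}
\begin{equation}\label{bulk}
\begin{gathered}
\sw\sa_y=0,\qquad 2\se/y^2=0,\qquad (y^2\sa_y+\sw\sh)_y-(\mc T+\gamma-\beta)(\sw^2\Omega)=0,\\
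\sw_{yy}-2\sw/y^2-\sa_y\sh+\Omega^2\sw=0,\qquad (y\sa)_y|_{y=2}=0 .
\end{gathered}
\end{equation}
For $y\ne1$ it has the solution $U^{\rm b}$ given by $\beta=\gamma=\kappa$ and
\[
(\sa,\sw,\se,\sh)=\begin{cases}(1,\sw_0,0,\sh_0),&y<1,\\(1/y,0,0,0),&y>1,\end{cases}
\qquad \sw_0\sh_0=2\kappa^2\int_0^y\tau\,(\sw_0^2)'(\tau)\,d\tau .
\]
By \eqref{w0}, $\sw_0\sh_0=-1$ at $y=1$. Hence $z\sh_0$ is smooth and odd on $[-1,1]$ and equals $1$ at $y=1$.

The leading terms near $y=1$ form the \emph{layer system}
\begin{equation}\label{lay}
\sw\sa_z+\ep\se_z=0,\qquad 2\se-\ep\sh_z=0,\qquad(\sa_z+\sw\sh)_z=0,\qquad \sw_{zz}-\sa_z\sh=0 .
\end{equation}
It is solved by
\begin{equation}\label{laysol}
\sw=\delta W(x),\qquad \sh=-H(x)/\delta,\qquad \se=-H'(x)/\sqrt2,\qquad \sa_z=-q(x),
\end{equation}
provided that
\begin{equation}\label{wall}
W''=qH,\qquad H''=-qW,\qquad q=1-WH .
\end{equation}

\subsection{Symbol classes}
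Let $\mc S$ be the algebra of smooth functions of $z\in[-\frac12,\frac32]$ and small $\delta>0$ which remain bounded under all products of $\rho\pa_z$ and $\delta\pa_\delta$. Let $\mc S_-$ be the ideal of those for which all these derivatives are $O(x^{-N})$ on $x\ge1$, for every $N$. For a weight $m$, the space $\mc U_m$ consists of all $U$ with
\[
\sw\in my^2\rho\mc S_-,\quad \sh\in my\rho^{-1}\mc S_-,\quad \se\in my^2\mc S_-,\quad \sa_y\in my\mc S,\quad \sa,\beta,\gamma\in\mc S .
\]
We write $\mc U=\mc U_1$, and we measure errors in
\[
\mc R=y^3\rho\mc S_-\times\mc S_-\times y^2\rho^{-1}\mc S\times y^2\rho^{-1}\mc S_-\times\mc S .
\]
The last component is independent of $y$, and factors of $\rho$ are ignored in it.

Each of $\pa_z$ and $\mc T$ costs at most a factor $\rho^{-1}$, and $\ep\lesssim\rho^2$. Thus $\Omega\in\mc S$ and $\sk\in y^2\rho\mc S_-$ for $U\in\mc U$. At the axis, $\se_y-2\se/y$ and $y\sh_y-\sh$ vanish to third order, which is why $\ep y\mc F_2$ was subtracted in $\mc F_1$. Similarly, $\sw_{yy}-2\sw/y^2$ vanishes to second order. Let $\mc F^0$ denote $\mc F$ with $g=0$. Counting powers term by term gives the following facts.
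\begin{enumerate}
\item[(F1)] $\mc F^0$ is a finite sum of multilinear maps from $\mc U$ to $\mc R$.
\item[(F2)] On $|z|\le\frac14$, the operators $\mc F^0_1,\dots,\mc F^0_4$ differ from those in \eqref{lay} by multilinear terms with values in $\rho\mc R$. These include all terms containing $\beta$, $\gamma$, or $\sa$ without a $y$-derivative.
\item[(F3)] The terms of $\mc F^0$ which contain $\ep$ take values in $\delta\mc R$ if one argument lies in $\mc U_\rho$.
\item[(F4)] If $\beta,\gamma\in\kappa+\delta^{3/4}\mc S$, then $\sigma\in\delta^2\mc S$ and $(\mc F-\mc F^0)(U)\in\delta^2\mc R$. A change of $U$ by an element of $\delta^n\mc U$, $n>0$, changes this difference by an element of $\delta^{n+2}\mc R$.
\end{enumerate}

\section{The boundary layer}\label{layer}
\subsection{Existence of the layer}
We begin with a standard consequence of the maximum principle.

\begin{lemma}\label{barrier}
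Let $V\in S^2$ satisfy $V\gtrsim\tau^2$ for $\tau\ge\tau_0$. If $u$ has polynomial growth and $f=u''-Vu\in S^{m+2}$, then $u\in S^m$. The bound on $u^{(j)}$ uses only $j$ derivatives of $V$ and $f$. For large $\tau_0$ there is exactly one such $u$ with given $f$ and $u(\tau_0)$, and
$\sup\tau^{-m}|u|\lesssim\tau_0^{-m}|u(\tau_0)|+\sup\tau^{-m-2}|f|$.
\end{lemma}
\begin{proof}
For large $\tau$, both $\tau^m$ and $e^\tau$ are supersolutions. Comparison with $C\tau^m+\varepsilon e^\tau$ gives the estimate, and existence follows by exhaustion. The derivative $u'$ has polynomial growth and solves the same equation with right side $f'+V'u$. Now use induction.
\end{proof}

\begin{proposition}\label{wallprop}
The system \eqref{wall} has a solution on $\R$ with the following properties.
\begin{enumerate}
\item $W(0)=0$ and $W'(0)<0$. On $x<0$ we have $W>0$, $H>0$ and $W'<-|H'|$.
\item $W$, $H$ and their derivatives decay exponentially as $x\to+\infty$, and $\int_0^\infty xH^2\,dx<1$.
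\item On $x\le-1$ we have $q\in S^{-4}$ and $W+x-c_0\in S^{-3}$ for a constant $c_0$. Hence $H+1/x\in S^{-2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: decaying solutions.} The function $\Psi=W+iH$ solves $\Psi''=-iq\Psi$. The origin is a hyperbolic equilibrium, and its stable manifold is tangent to the plane $\Psi'=-e^{-i\pi/4}\Psi$. On this manifold
\begin{equation}\label{ints}
W'^2-H'^2+q^2=1,\qquad -\overline\Psi\Psi'(x)=\int_x^\infty|\Psi'|^2-iq|\Psi|^2 .
\end{equation}
In particular $|\Psi|$ decreases strictly along nonzero orbits. Suppose that $|\Psi(x)|\le1$, so that $\frac12\le q\le\frac32$ on $(x,\infty)$. With norms in $L^2(x,\infty)$, we have $|\Psi(x)|^2\le2\|\Psi\|\|\Psi'\|$ and $|\Psi'(x)|^2\le2\|q\Psi\|\|\Psi'\|$. Together with \eqref{ints}, this shows that $|\Psi(x)|$, $|\Psi'(x)|$, $\|\Psi\|$ and $\|\Psi'\|$ are comparable. They therefore decay at a uniform exponential rate, and the part of the stable manifold where $|\Psi|\le1$ is compact.

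Consider the points of this part with $W=0$ and $H=b>0$, and place them at $x=0$. By \eqref{ints}, $W'(0)=H'(0)=-c$ with $c>0$, and
\begin{equation}\label{bc}
bc=\int_0^\infty|\Psi'|^2=\int_0^\infty q|\Psi|^2 .
\end{equation}
Since $W'(0)\ne0$, these points form a one-dimensional manifold. Near the origin it is a single arc. By compactness, this arc continues until $b=1$.

\emph{Step 2: shooting.} We follow the solutions from this arc in the variable $\tau=-x\ge0$, denoting $\tau$-derivatives by dots. Put $P=WH$, so that $\dot W^2-\dot H^2=P(2-P)$. Initially $P$ enters $(0,2)$. As long as it stays there, $W,H>0$ and $\dot W>|\dot H|$, and the solution cannot blow up. At a first exit time we have $\dot W=|\dot H|$, so $|\dot P|=W\dot W+H\dot H>0$. Thus exit through $0$ and exit through $2$ define disjoint open subsets of the arc. The first contains all small $b$, since $H=be^{\tau/\sqrt2}\cos(\tau/\sqrt2)$ for the linearized equation.

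Consider a solution which does not exit through $2$. If $P\ge1$ and $\dot H>0$ at some time, then both conditions persist, $\ddot H\ge0$, and $P$ reaches $2$. Hence
\begin{equation}\label{mono}
\dot H\le0\quad\text{whenever }P\ge1 .
\end{equation}
Until $\dot H$ first vanishes we therefore have $bW\le P<1$, $\dot W\ge c$ and $\dot W^2\ge bW(2-bW)$. So $\dot H$ vanishes at a finite time $\tau_1$, and
\[
c=\int_0^{\tau_1}qW\,d\tau\le\frac1{b^2}\int_0^1\frac{u(1-u)}{\sqrt{u(2-u)}}\,du=\frac{1-\pi/4}{b^2}<\frac2{9b^2}.
\]
On the other hand, $b^2\le2\|\Psi\|\|\Psi'\|\le2bc\,(1-b^2/2)^{-1/2}$ by \eqref{bc}. It follows that $b^6(1-b^2/2)<16/81$, and so $b^2<2/3$. In particular the solution with $b=1$ exits through $2$. By connectedness, some solution never exits. We fix this solution. It satisfies (1) and the bounds just proved.

\emph{Step 3: proof of (2).} On $x\ge0$ we now have $\frac23\le q\le\frac43$. The inequality $2c^2\le2\|q\Psi\|\|\Psi'\|$ and \eqref{bc} give $c/b\le(4/3)^{1/2}$. Hence $(bc)^6=(b^2c)^4(c/b)^2\le(2/9)^4(4/3)$. By \eqref{ints},
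\[
\frac23\int_0^\infty x|\Psi|^2\le\int_0^\infty\operatorname{Im}\overline\Psi\Psi'\le\|\Psi\|\|\Psi'\|\le(3/2)^{1/2}\,bc .
\]
Therefore $\big(\int_0^\infty x|\Psi|^2\big)^6\le(3/2)^9(2/9)^4(4/3)=1/8$.

\emph{Step 4: proof of (3).} By \eqref{mono} and $\ddot H=-qW$, we have $\dot H\le0$ for all $\tau\ge\tau_1$. The function $|\Psi|^2$ is convex and increasing in $\tau$, so $W\to\infty$ and $n=H/W$ decreases to $0$. The function $Y=\dot W+n\dot H$ satisfies $\dot Y=\dot n\dot H$. Once $n\le\frac12$, this gives $0\le\dot Y\le2|\dot n|Y$. Hence $\dot W$ has a positive limit, $W\simeq\tau$, and $\dot H$ is bounded. Now use
\[
\ddot q-(W^2-H^2)q=-2\dot W\dot H .
\]
Lemma \ref{barrier} gives $q=O(\tau^{-2})$. Then $\ddot q=O(1)$, and $\dot q=O(\tau^{-1})$ by interpolation. Since $H=(1-q)/W$, we get $\dot H=O(\tau^{-2})$. Consequently $q=O(\tau^{-4})$, and $\dot W\to1$ by \eqref{ints}.

Suppose that the bounds defining $q\in S^{-4}$ hold up to order $j$, and those defining $H\in S^{-1}$ up to order $j+1$. Then those for $W\in S^1$ hold up to order $j+2$. The equation and interpolation give $q^{(j+2)}=O(\tau^{-2-j})$ and $q^{(j+1)}=O(\tau^{-3-j})$, so $H^{(j+2)}=O(\tau^{-3-j})$. Lemma \ref{barrier} then gives $q^{(j+1)}=O(\tau^{-5-j})$. Thus $q\in S^{-4}$, and integrating $\ddot W=qH\in S^{-5}$ proves (3).
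\end{proof}

\subsection{Linear theory of the layer}
\begin{lemma}\label{pos}
Let $\omega',p,\eta\in L^2(\R)$ satisfy $\omega(0)=0$ and $\eta'+Wp+q\omega=0$. Then
\[
Q(\omega,p,\eta):=\int_\R\omega'^2+p^2+\eta^2+2H\omega p>0,
\]
unless $\omega$, $p$ and $\eta$ all vanish.
\end{lemma}
\begin{proof}
By Hardy's inequality, $\omega/x\in L^2$. Testing the constraint with any $\zeta$ such that $\zeta',\langle x\rangle\zeta\in L^2$, we find
\begin{equation}\label{squares}
Q=\int(\eta-\zeta')^2+(p+H\omega+W\zeta)^2+\big[\omega'^2-\zeta'^2-(H\omega+W\zeta)^2+2q\omega\zeta\big].
\end{equation}
Take $\zeta=0$ on $x\ge0$. The integral of the bracket over $x>0$ is then at least $(1-\int_0^\infty xH^2)\int_0^\infty\omega'^2$. On $x\le0$, take $\zeta=\varphi H'$ with $\varphi=\omega/W'$. By the derivative of \eqref{wall}, the bracket equals
\[
(W'^2-H'^2)\varphi'^2+\big(\varphi^2(W'W''-H'H'')\big)' .
\]
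The last term integrates to zero, and $W'^2>H'^2$ on $x<0$. Hence $Q\ge0$. Equality forces $\omega=\zeta=0$, and then $p=\eta=0$.
\end{proof}

Perturb $W,H,H',q$ in \eqref{laysol} by $\omega,\zeta,\eta,p$. Up to constant factors and powers of $\delta$, the linearization of \eqref{lay} is the left side of
\begin{equation}\label{linwall}
\eta'+Wp+q\omega=f_1,\quad \zeta'-\eta=f_2,\quad(p+W\zeta+H\omega)'=f_3,\quad \omega''-q\zeta-Hp=f_4 .
\end{equation}

\begin{lemma}\label{solv}
The system \eqref{linwall} has a continuous linear solution operator
\[
S^1_-\times S^0_-\times S^{-1}\times S^{-1}_-\ni f\mapsto(\omega,\zeta,\eta,p)\in S_-^{5/4}\times S_-^{-3/4}\times S_-^{1/4}\times S^{1/4}.
\]
\end{lemma}
\begin{proof}
Put $j=\int_0^xf_3\in S^{1/4}$, $p=j-W\zeta-H\omega$, $\eta=\zeta'-f_2$ and $n=q-WH$. It remains to solve
\[
\omega''+H^2\omega-n\zeta=g_1,\qquad \zeta''-W^2\zeta+n\omega=g_2,
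\]
where $g_1=f_4+Hj\in S_-^{-3/4}$ and $g_2=f_1+f_2'-Wj\in S_-^{5/4}$.

As $x\to+\infty$, the homogeneous system converges exponentially to the hyperbolic system $\omega''=\zeta$, $\zeta''=-\omega$. Hence there is a rapidly decaying particular solution on $x\ge0$, and a two-dimensional space $V_+$ of decaying homogeneous solutions.

On $x\le-X$, put $v=\zeta+H\omega/W$. The system becomes
\[
v''-W^2v=g_2-q\omega+(H\omega/W)'',\qquad \omega''-nv=g_1-qH\omega/W .
\]
Prescribe $v,\omega,\omega'$ at $-X$. The left side is triangular. We invert it, using Lemma \ref{barrier} and integration, in the norm $\sup|x|^{3/4}|v|+\sum_{i\le2}\sup|x|^{i-5/4}|\omega^{(i)}|$. The terms with $\omega$ on the right are perturbations of size $O(X^{-4})$. For large $X$ we obtain a particular solution and a three-dimensional space $V_-$ of homogeneous solutions. They satisfy the required symbol bounds by Lemma \ref{barrier} and induction.

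The two particular solutions can be matched if $V_++V_-$ is four-dimensional. So it suffices to show that $V_+\cap V_-$ is spanned by $(W',H')$. For an element of the intersection, the last system gives $\omega-c_1x-c_2\in S^{-2}$ and $v\in S^{-4}$ near $-\infty$. The Wronskian $W'\omega'-W''\omega-H'\zeta'+H''\zeta$ is constant. Its limits at $+\infty$ and $-\infty$ are $0$ and $-c_1$, so $c_1=0$. Subtract a multiple of $(W',H')$ to arrange $\omega(0)=0$. Then \eqref{squares}, with the present $\zeta$, and an integration by parts give $Q=0$. By Lemma \ref{pos}, the solution vanishes.
\end{proof}

\section{Existence of an approximate solution}\label{approx}
Choose smooth odd functions $m_1,m_2$ on $[-2,2]$ with $m_1=z\sh_0$ on $[0,1]$ and $m_2=y^{-2}$ on $[1,2]$. Define $U_0\in\mc U$ by $\beta=\gamma=\kappa$, $\sa|_{y=1}=1$ and
\[
\sw=-\delta W(x)\frac{\sw_0(y)}z,\qquad \sh=-\frac{H(x)}\delta m_1(y),\qquad \se=-\frac{y^2H'(x)}{\sqrt2},\qquad \sa_y=-q(x)m_2(y).
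\]
On $|z|\le\frac14$, it differs from \eqref{laysol} by an element of $\mc U_\rho$. On $x\le-1$, Proposition \ref{wallprop} shows that $U_0-U^{\rm b}\in\mc U_{\delta/\rho}$ and $\sa-1\in\delta\mc S$.

\begin{proposition}\label{formal}
There is $U\in U_0+(\mc U_\rho\cap\delta^{3/4}\mc U)$ such that $\mc F(U)\in\delta^N\mc R$ for every $N$.
\end{proposition}
\begin{proof}
\emph{Step 1: the initial error.} We claim that $\mc F(U_0)\in\delta\mc R$. By (F4) we may take $g=0$, and by (F2) the error lies in $\rho\mc R$. On $x\ge-2$ we have $\rho\mc S_-=\delta\mc S_-$. There the first four components decay rapidly in $x$, apart from the term with $\ep^2y^2\Omega$. The fifth lies in $\delta\mc S$ because $\sa-1/y\in\delta\mc S$ near $y=2$.

On $x\le-1$, divide each component by its weight in $\mc R$, with $z$ in place of $\rho$, and write $\delta=z/x$. Modulo $\delta\mc S$, the result is a finite sum of products $f(x)G(z)$, with $G$ smooth and $f-f(-\infty)\in S^{-1}$. The sum vanishes if each $f$ is replaced by $f(-\infty)$, by \eqref{bulk}. It also vanishes if each $G$ is replaced by $G(0)$, by \eqref{lay}. It therefore equals the sum of the products $(f-f(-\infty))(G-G(0))$, which lie in $\delta\mc S$.

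\emph{Step 2: correction in the layer.} Let $\mc D$ be the derivative of $\mc F^0$ at $U_0$, and let $f\in\delta^n\mc R$. Cut off the first four components of $f$ to $|z|\le\frac14$ and regard them as functions of $x$. Apply Lemma \ref{solv} with $\delta$ as a parameter, and cut off the solution in the same way. Recover the correction of $\sa$ by integrating from $y=1$, and leave $\beta,\gamma$ unchanged. Since $\langle x\rangle=\rho/\delta$, this gives $V'\in\delta^{n-1/4}\mc U_{\rho^{1/4}}$. By (F2),
\[
f':=f-\mc DV'\in\delta^{n-1/4}\rho\mc R .
\]

\emph{Step 3: correction in the bulk.} Modulo $\delta^{n+3/4}\mc R$, we may assume that $f'_3=0$ on $|x|\le1$, and that $f_1',f_2',f_4'$ vanish on $x\ge-1$. We solve the linearization of \eqref{bulk} at $U^{\rm b}$ with right side $f'$, marking the unknowns by tildes. In the following bounds we omit the factor $\delta^{n-1/4}$. All of them are stable under $z\pa_z$ and $\delta\pa_\delta$ after the indicated power of $y$ is divided out.

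On $y>1$, put $\tilde\sw=\tilde\sh=\tilde\se=0$ and $\tilde\sa_y=y^{-2}\int_1^yf_3'=O(z)$. On $y<1$, put $\tilde\sa_y=f_1'/\sw_0=O(yz)$ and $\tilde\se=y^2f_2'/2=O(y^2z)$. The constant of integration in $\tilde\sa$ is fixed by $(y\tilde\sa)_y|_{y=2}=f_5'$. On $y<1$ the fourth equation now reads
\[
\tilde\sw_{yy}-2\tilde\sw/y^2+\kappa^2\tilde\sw=G-2\kappa\tilde\beta\sw_0,
\]
with a known function $G=O(y^2)$. Choose $\tilde\beta$ so that the right side is orthogonal to $\sw_0$ on $(0,1)$. Then
\[
\tilde\sw=\sw_0(y)\int_1^y\sw_0(\tau)^{-2}\int_0^\tau\sw_0\,(G-2\kappa\tilde\beta\sw_0)\,dy'\,d\tau=O(y^2z^2).
\]
The third equation becomes
\[
(y^2\tilde\sa_y+\sh_0\tilde\sw+\sw_0\tilde\sh)_y=\tilde G-\kappa\tilde\gamma(1-y\pa_y)\sw_0^2,
\]
with a known function $\tilde G=O(y^2)$. Since $\int_0^1(1-y\pa_y)\sw_0^2=\kappa^{-2}$, we can choose $\tilde\gamma$ so that the right side has integral zero. Its primitive from $y=0$ is then $O(y^3z)$, which gives $\tilde\sh=O(y)$.

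Multiply $\tilde\sw$ and $\tilde\sh$ by a function of $x$ equal to $1$ on $x\le-2$ and to $0$ on $x\ge-1$. The result is an element $V''\in\delta^{n-1/4}\mc U_\rho$, and $\mc DV''-f'\in\delta^{n+3/4}\mc R$. On $x\le-2$ this follows from (F2), (F3) and the estimate of $U_0-U^{\rm b}$. On $x\ge-2$ it follows from (F2), (F3) and $\rho\mc S_-=\delta\mc S_-$.

\emph{Step 4: iteration.} Suppose that $U\in U_0+\delta^{3/4}\mc U$ and $\mc F(U)\in\delta^n\mc R$ with $n\ge1$. Apply Steps 2 and 3 to $f=-\mc F(U)$. By (F1) and (F4), $\mc F(U+V'+V'')\in\delta^{n+1/2}\mc R$. The correction lies in $\delta^{n-1/4}\mc U$. It also lies in $\mc U_\rho$, since $\delta^{3/4}\rho^{1/4}\le\rho$. We iterate, starting from $n=1$, and sum the corrections asymptotically by Borel's lemma.
\end{proof}

We record some properties of $U$. Away from $y=1$ it converges smoothly to $U^{\rm b}$ as $\delta\to0$. On $|z|\le\frac14$,
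\begin{equation}\label{near}
\sw-\delta W\in\rho^2\mc S_-,\quad \sh+H/\delta\in\mc S_-,\quad \se+H'/\sqrt2\in\rho\mc S_-,\quad \sa_y+q\in\rho\mc S .
\end{equation}
On $x\le-1$,
\begin{equation}\label{left}
\sw\simeq y^2\rho,\qquad \sa_y+yq\in\ep y\rho^{-1}\mc S .
\end{equation}
For the second statement, solve $\mc F_1=O(\delta^\infty)$ for $\sa_y$, and use \eqref{near} and $q\in S^{-4}$.

We now return to the variables $(s,r)$ by \eqref{time}. Define $J$ by $J(s+2R)=2R\,a(s,2R)$. Then $J(u)=\kappa u+O(u^{11/8})$, and this bound is stable under $u\pa_u$. On $\frac54\le y\le2$, the functions $w$ and $e$ are $O(s^\infty)$. There $ra-J(s+r)$ solves the one-dimensional wave equation up to $O(s^\infty)$. Its Cauchy data on $r=2R$ are $O(s^\infty)$, by the bound on $\mc F_5$. Integration along characteristics shows that it is itself $O(s^\infty)$.

We may therefore cut off $w$ and $e$ in $\frac54\le y\le\frac32$, and glue $a$ there to the exact solution $J(s+r)/r$. We multiply $J$ by a cutoff at a small scale $u_0$, so that it has bounded support and
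\begin{equation}\label{Jsmall}
4\pi\int_0^\infty J'^2<E_1-4\pi M .
\end{equation}
This is possible because the integral is $O(u_0)$. For $s\ll u_0$ we obtain a smooth equivariant field $\bar\Phi$ on $\R^3$ with
\begin{equation}\label{err}
\mb f:=\Box\bar\Phi-\mb N(\mb x,\bar\Phi,\pa\bar\Phi)=O(s^\infty),\qquad \operatorname{supp}\mb f\subset\{r\le2R\}.
\end{equation}
From now on $h=e_r+wa_r$ exactly, which changes $\sh$ by $O(s^\infty)$. On $2R\le r\le s$ we have $-a_r\simeq s/r^2$. There $r^2a_r/s$ and $ra_s$ remain bounded under products of $s\pa_s$ and $r\pa_r$.

\section{Existence of an exact solution}\label{exact}
Let $\mb L$ be the linearization of $\Box-\mb N$ at $\bar\Phi$, and put $|\phi(s)|_j=\sum_{|i|\le j}\|\pa_{s,\mb x}^i\phi(s)\|_{L^2(\R^3)}$. Most of this section is devoted to the following estimate.

\begin{proposition}\label{lin}
There are $C,s_0>0$ such that, for $s\le s_0$,
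\[
|\phi(s)|_1\le C\sup_{\tau\le s}\tau^{-C}|\mb L\phi(\tau)|_0
\]
for every smooth equivariant $\phi$ which is supported in the cone $r\le s$ and vanishes for small times.
\end{proposition}

Until Section \ref{final}, the letters $a,w,e,k,h$ refer to $\bar\Phi$. We only consider $r\le s$, and we set $\rho=1$ for $y>2$. Fix $z_0\in(0,\frac18)$ so small that $-\sw_y\gtrsim1$ on $-2z_0\le z\le0$. Let $\chi(z)$ be a cutoff equal to $1$ on $|z|\le z_0$ and supported in $|z|<2z_0$.

Write $\phi=(\alpha,\omega,\eta)$ for a perturbation of $(a,w,e)$. The linearizations of $k$ and $h$ are given by
\[
\fk\,ds+\fh\,dr=d\eta+w\,d\alpha+\omega\,da .
\]
We group the relevant quantities as
\[
\mb u=(\alpha,\omega/r),\qquad \mb v=(r\alpha_s,\omega_s,\fk,\fh,\mb u),\qquad \mb b=(r\alpha_r,\omega_r,\eta/r).
\]
A displacement of the layer is described by $Z=R\chi\,(a_r,w_r,e_r)$. At each time write $\phi=\psi+\mu Z$, where the second component of $\psi$ vanishes at $r=R$. With norms in $L^2(dr)$, define
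\[
\|\phi\|^2=\mu^2+\|\mb b(\psi)\|_2^2+\|\mb v(\phi)\|_2^2 .
\]
By \eqref{near}, $\ep|\mb b(Z)|\lesssim1+\delta^{-1}\langle x\rangle^{-3}$. Also $R\simeq\ep^2$, and $|\mb u|\lesssim R^{-1/2}\|\phi\|$ on the support of $\chi$. Consequently
\begin{equation}\label{nb}
\int\mathfrak n\,dr\lesssim\|\phi\|^2,\qquad \mathfrak n:=|\mb v|^2+\rho|\mb b|^2+|\mb u||\mb b|+\ep\rho^{-3}|\mb u|^2 .
\end{equation}
In particular $\|\mb b\|_2\lesssim\delta^{-1/2}\|\phi\|$ and $|\phi|_1\lesssim s^{-C}\|\phi\|$. We also need the quantities $I\ge0$ and $\mc Q$ defined by
\[
I^2=\frac1{s^2}\int r^2\alpha^2+\omega^2+(\eta+w\alpha)^2\,dr,\qquad
\mc Q=\frac1{s^2}\int\chi_2\big(r^2\alpha_s+\Lambda w\fk+(\Lambda+w\Lambda')k\omega\big)\,dr,
\]
where $\chi_2(y)=1$ for $y\le\frac32$ and $\chi_2(y)=0$ for $y\ge2$. Note that $I\lesssim\|\phi\|$.

\subsection{The energy estimate}
Let $\nu=\dot\delta/\delta$, and let $D_0=\pa_s+\xi_0\pa_r$ be the time derivative at fixed $x$. Let $\chi_-(x)$ equal $1$ for $x\le-1$ and $0$ for $x\ge0$. Define
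\[
D=\pa_s+\xi\pa_r,\qquad \xi=\chi\Big(\xi_0-\chi_-\frac{\sigma\delta}{w_r}D_0\Big(\frac w{\sigma\delta}\Big)\Big).
\]
By \eqref{near}, the second term in the bracket lies in $\ep\rho^2\mc S$. Hence $\xi$ and $s\xi_s$ are $O(\ep)$, and $sD$ preserves $\mc S$. On $|z|\le z_0$,
\begin{equation}\label{Dnear}
\sigma D\in\tfrac\beta2(\delta\pa_\delta+z\pa_z)+\rho^2\mc S\,\pa_z,\qquad \xi_r-\dot R/R-\nu\in s^{-1}\rho\mc S .
\end{equation}
Moreover $D(w/\sigma\delta)=0$ on $-z_0\le z\le-\delta$. The function $R\,Da$ and its $z$-derivative lie in $\mc S$, and $R\,Da\to-\kappa$ for $y\le1$. Put
\[
\mc P=r^2\alpha_r^2+\omega_r^2+2\eta^2/r^2+2h\omega\alpha_r,\qquad V=Da\,(Da+2\xi a_r).
\]

\begin{lemma}\label{energy}
There is a quadratic form $\mc E$ in $(\phi,\phi_s)$ such that
\begin{equation}\label{E}
2\mc E=\int r^2\alpha_s^2+\omega_s^2+(\fk-\omega Da)^2-V\omega^2+\fh^2+\frac{2\omega^2}{r^2}+\mc P\,dr+O\big(\delta\|\phi\|^2+I\|\phi\|\big)
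\end{equation}
and $|\dot{\mc E}|\lesssim s^{-1}(|\mc E|+\|\phi\|^2)+s^{-C}|\mb L\phi|_0\|\phi\|$.
\end{lemma}
\begin{proof}
\emph{Step 1: the Lagrangian.} Call a quadratic expression \emph{admissible} if it is a sum of products of the types $\mb v\mb v$, $\mb u\mb b$, $\rho\,\mb v\mb b$ and $\rho\,\mb b\mb b$, with coefficients $c$ satisfying $|c|+s|Dc|\lesssim1$. Twice the quadratic part of $\mc L(\bar\Phi+\phi)$ is
\[
r^2\alpha_s^2+\omega_s^2+\fk^2+2\Lambda k\omega\alpha_s-\fh^2-2\omega^2/r^2-\mc P
\]
plus $\sigma$ times an admissible expression. Here we used $\Lambda-1\in\sigma\rho\mc S$ and the fact that $w_s,w_r,k,h$ lie in $\ep^{-1}\mc S$. The coefficient $k$ is large, so we substitute $k=wDa+De-\xi h$ and $w\alpha_s=\fk-a_s\omega-\eta_s$. After discarding a total time derivative, we obtain the Lagrangian
\begin{equation}\label{L2}
\begin{aligned}
2\mc L_2={}&r^2\alpha_s^2+\omega_s^2+\fk^2+2\omega Da\,(\fk-a_s\omega)+2(De-\xi h)\omega\alpha_s\\
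&+2\eta\,\pa_s(\omega Da)-\fh^2-2\omega^2/r^2-\mc P+\sigma\mc A,
\end{aligned}
\end{equation}
with $\mc A$ admissible. Every term in \eqref{L2} is admissible except $\mc P$ and $\mc G:=2(Da)\eta\omega_s$.

\emph{Step 2: the multiplier.} Define
\[
\theta_2=-\tfrac12\tfrac d{ds}\log\big|R\,(Da)(s,R)\big|,\qquad \theta_1=\theta_2-\dot R/R,\qquad
\theta_3=\begin{cases}\theta_1+Dw/w,&x\le-1,\\ \theta_2-\nu,&z\ge-z_0.\end{cases}
\]
The two formulas for $\theta_3$ agree where both apply, and $s\theta_i\in\mc S$. Put
\[
c_1=Dw+(\theta_1-\theta_3)w,\qquad c_2=(Da)_r+(\theta_2-\theta_3)a_r .
\]
Then $c_1=0$ on $x\le-1$, and $c_1\in\ep\mc S_-$ by \eqref{near}. On $|z|\le z_0$, \eqref{Dnear} gives $R^2c_2\in\sigma D\sa_y+\rho\,\sa_y\mc S$. Hence $R^2c_2\in\rho\mc S$ by \eqref{near}. On $x\le-1$ we have $R^2c_2\in\ep\rho^{-1}\mc S$ by \eqref{left}.

Let $\chi_+=\chi$ for $z\le0$ and $\chi_+=1$ for $z\ge0$. Set $\ell=\chi_+c_2\omega-(\pa_rc_1)\alpha$ and
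\[
\lambda_1=\frac{-w_r\ell}{w_r^2+r^2a_r^2},\qquad \lambda_2=\frac{r^2a_r\ell}{w_r^2+r^2a_r^2},\qquad \lambda_3=c_1\alpha-w\lambda_1 .
\]
Since $W'^2+q^2\ge1$, the denominator is comparable to $\ep^{-2}$ on the support of $\ell$ in $y\le2$. On $y\le2$, the functions $s\lambda_1$, $s\lambda_2/r$ and $s\lambda_3/r$ are thus linear in $\mb u$, with coefficients in
\begin{equation}\label{lam}
\ep\rho^{-1}\mc S,\qquad \rho\mc S,\qquad \mc S,
\end{equation}
respectively. For $\lambda_1$ on $x\ge-1$ we used the rapid decay of $w_r$. On $y\ge2$ we have $\lambda_1=\lambda_3=0$ and $\lambda_2=c_2\omega/a_r$, and $sc_2/a_r$ remains bounded under $s\pa_s$ and $r\pa_r$. Our multiplier is
\[
X\phi=\big((D-\theta_1)\alpha+\lambda_1,\ (D-\theta_2)\omega+\lambda_2,\ (D-\theta_3)\eta+\lambda_3\big).
\]

\emph{Step 3: commutation.} Using $a_r\lambda_2-w_r\lambda_1=\ell$, we compute
\begin{align*}
\fh(X\phi)&=(D+\xi_r-\theta_3)\fh-(1-\chi_+)c_2\omega-\eta\,\pa_r\theta_3,\\
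\fk(X\phi)&=(D-\theta_3)\fk+\xi_s\fh-\omega\big((Da)_s+(\theta_2-\theta_3)a_s\big)-\eta\,\pa_s\theta_3\\
&\qquad+\alpha(\pa_sc_1-w\dot\theta_1)-\lambda_1w_s+\lambda_2a_s .
\end{align*}
The last two terms of $\fh(X\phi)$ are supported in $z\le-z_0$, where $\rho\simeq1$ and $R^2c_2=O(\ep)$. Put $\theta=\nu-\theta_1$, a function of $s$ alone. The two formulas, together with \eqref{near}, \eqref{Dnear} and \eqref{lam}, give
\begin{equation}\label{comm}
\begin{aligned}
\mb u(X\phi)&=D\mb u+s^{-1}O(|\mb u|),\\
\mb v(X\phi)&=D\mb v+s^{-1}O(|\mb v|+\rho|\mb b|),\\
\mb b(X\phi)&=(D+\theta)\mb b+s^{-1}O(|\mb u|+\rho|\mb b|),\\
h\,(X\phi)_2/r&=(D+\theta)(h\omega/r)+s^{-1}O(|\mb u|).
\end{aligned}
\end{equation}
To see that the same rate $\theta$ occurs throughout, note that near the layer $Dh=-\nu h+O(1/s)$. The rates for $r\alpha_r$, $\omega_r$, $\eta/r$ and $h\omega/r$ are therefore
\[
\xi_r-\xi/r-\theta_1,\qquad \xi_r-\theta_2,\qquad \xi/r-\theta_3,\qquad \xi/r+\nu-\theta_2,
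\]
and each equals $\theta+O(\rho/s)$. In the first component of $\mb b(X\phi)$, \eqref{lam} allows us to replace the error $|\mb u|$ by $\ep\rho^{-2}|\mb u|$.

For a quadratic expression $\mc B$, let $[\mc B]=\mc B'(\phi)X\phi-(D+\xi_r)\mc B$, where $\mc B'(\phi)$ is its linearization at $\phi$. By \eqref{comm}, $[\mc B]=O(\mathfrak n/s)$ for admissible $\mc B$. Since $|h|\lesssim1/\rho$, we also get $[\mc P]=(2\theta-\dot R/R-\nu)\mc P+O(\mathfrak n/s)$. Finally, on $|z|\le z_0$,
\[
[\mc G]=-2\big(D^2a+(\theta_2+\theta_3+\xi_r)Da\big)\eta\omega_s+O(\mathfrak n/s).
\]
By the choice of $\theta_2$, the coefficient of $\eta\omega_s$ is $O(\rho/(sR))$. Away from the layer $\mc G$ is admissible. Hence $[\mc G]=O(\mathfrak n/s)$ everywhere.

\emph{Step 4: conclusion.} Define
\[
\mc E=\int\frac{\pa\mc L_2}{\pa\phi_s}\cdot X\phi-\mc L_2\,dr .
\]
Up to errors $O(\delta\|\phi\|+I)$ in $L^2(dr)$, the functions $r(X\phi)_1$, $(X\phi)_2$ and $(X\phi)_3+w(X\phi)_1$ equal $r\alpha_s$, $\omega_s$ and $\fk-\omega Da$. The term $\eta\,\pa_s(\omega Da)$ contributes $O(\int\ep|\mb b|^2+\ep|\mb u||\mb b|)$ to $\mc E$ from $y\le2$, and $O(I\|\phi\|)$ from $y\ge2$. Inserting these facts into \eqref{L2} gives \eqref{E}. In particular $|\int\mc P\,dr|\lesssim|\mc E|+\|\phi\|^2$.

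In the variables $(a,w/r,e/r)$, the Euler--Lagrange expression of $\mc L$ is $r^2$ times a smooth matrix applied to $\Box\Phi-\mb N$. By \eqref{err}, that of $\mc L_2$ is the same factor applied to $\mb L\phi+O(s^\infty)\phi$. We multiply it by $X\phi$ and integrate by parts. There is no boundary term at $r=0$, since $\omega,\eta=O(r^2)$. This gives
\[
\dot{\mc E}=\int[\mc L_2]\,dr+O\big(s^{-C}|\mb L\phi|_0\|\phi\|+\|\phi\|^2\big).
\]
Step 3 and \eqref{nb} complete the proof.
\end{proof}

\subsection{Coercivity}
\begin{lemma}\label{coer}
For all small $s$ we have $\|\phi\|^2\lesssim|\mc E|+I^2+\mc Q^2$.
\end{lemma}
\begin{proof}
Otherwise there are sequences with $s\to0$, $\|\phi\|=1$ and $\mc E,I,\mc Q\to0$. We pass to subsequences freely. Rescale the perturbation like the background, writing it as $(\alpha/\ep,\sigma\omega,\sigma\eta)$, and write $\fk/\ep$ and $\fh/\ep$ for the former $\fk$ and $\fh$. Then
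\begin{equation}\label{con}
\ep\fh=\ep\eta_y+\sw\alpha_y+\sa_y\omega,\qquad I^2\simeq\int\ep^2y^2\alpha^2+\ep^2\omega^2+(\ep\eta+\sw\alpha)^2\,dy,
\end{equation}
and $Z=\chi\,(\sa_y,\sw_y,\se_y)$. Up to the common factor $R/\ep^2\to M$, the last three terms of the integral in \eqref{E} give
\[
\mathsf P(\phi)=\int y^2\alpha_y^2+\omega_y^2+\fh^2+\frac{2(\omega^2+\eta^2)}{y^2}+2\sh\omega\alpha_y\,dy .
\]

\emph{Step 1: the limit in the bulk.} The first two components of $\psi$ converge weakly in $H^1_{\rm loc}(0,\infty)$, the sequence $\fk$ converges weakly in $L^2$, and $\mu\to\mu_0$. Denote the limits of $\alpha,\omega,\fk$ by $\alpha_0,\omega_0,\fk_0$. By \eqref{con}, $\alpha_0=0$ on $(0,1)$ and $\omega_0=0$ on $(1,\infty)$. The first two components of the limit of $\psi$ are continuous and vanish at $y=1$. Hence
\[
\omega_0(1^-)=\alpha_0(1^+)=-\mu_0 .
\]
Multiply the first relation in \eqref{con} by $\omega$ times a cutoff to $y\ge\frac32$, and integrate by parts. Since $-\sa_y\simeq y^{-2}$ there, we get $\int_2^\infty\omega^2y^{-2}\lesssim I\to0$. As $|R^2V|\lesssim\langle y\rangle^{-2}$, it follows that $\int R^2V\omega^2\to\kappa^2\int_0^1\omega_0^2$.

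Put $m=\int_0^1\sw_0\omega_0$. From $\mc Q\to0$ we get $\int_0^1\sw_0(\fk_0-\kappa\omega_0)=0$. By the Cauchy--Schwarz inequality and \eqref{w0},
\[
\liminf\int(\fk-\omega R\,Da)^2\ge\int_0^1(\fk_0+\kappa\omega_0)^2\ge8\kappa^4m^2 .
\]

\emph{Step 2: the terms containing $Z$.} We have $\fh(Z)=\ep(\chi\sh)_y$, which tends to $0$ in $L^2$. For any $\phi'=(\alpha',\omega',\eta')$, integration by parts gives
\[
\mathsf P(Z,\phi')=\int(n_1-2y\chi\sa_y)\alpha'_y+n_2\omega'_y+n_3\omega'+\ep n_4\eta'_y-2(\chi y^{-2})_y\se\eta'\,dy,
\]
where
\begin{gather*}
n_1=\big(\chi(y^2\sa_y+\sw\sh)\big)_y,\qquad n_2=(\chi\sw_y)_y-\chi\sa_y\sh,\\
n_3=\chi_y\sa_y\sh+2\chi\sw_y/y^2,\qquad n_4=(\chi\sh)_y-2\chi\se/(\ep y^2).
\end{gather*}
The bounds on $\mc F_3$, $\mc F_4$ and $\mc F_2$ show that $n_1,n_2=O(\rho)$ and $n_4=O(1)$. So all coefficients are bounded, and they converge for $y\ne1$.

Let $\mathsf P_0=\int_0^1(\omega_y^2+2\omega^2/y^2)+\int_1^\infty y^2\alpha_y^2$, and let $Z_0,\psi_0$ be the limits of $Z,\psi$ on $y\ne1$. For $\phi'=\psi$, the sequence $\ep\eta'_y$ is locally bounded in $L^2$ by \eqref{con}, and it tends weakly to $0$. Hence $\mathsf P(Z,\psi)\to\mathsf P_0(Z_0,\psi_0)$.

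For $\phi'=Z$, the terms with $n_1,n_2,n_3$ have bounded integrands, and the term with $n_4$ is $O(\delta)$. The term with $\se\se_y$ tends to $0$ after an integration by parts. In the remaining term $-\int y\,((\chi\sa_y)^2)_y$, the function $\sa_y^2$ increases by $1$ across the layer. Therefore $\mathsf P(Z)\to\mathsf P_0(Z_0)-1$.

\emph{Step 3: the limit in the layer.} In this step $\alpha,\omega,\eta,\fh$ refer to $\psi$. As functions of $x$,
\[
\big(\delta^{-1/2}\omega,\ -\delta^{1/2}\alpha_y,\ -\sqrt2\delta^{1/2}\eta\big)\to(\omega_*,p_*,\eta_*),
\]
locally uniformly in the first component and weakly in $L^2_{\rm loc}$ in the others. By \eqref{con}, the limit satisfies the hypotheses of Lemma \ref{pos}. We claim that
\begin{equation}\label{cross}
\int\sh\omega\alpha_y\,dy\to\int_\R H\omega_*p_*\,dx .
\end{equation}
It suffices to show that the parts of the integral smoothly cut off to $x\ge L$ and to $x\le-L$ are $O(L^{-2})$. By Hardy's inequality, $\omega/(yz)$ is bounded in $L^2(0,2)$. On $x\ge L$ we use $|\sh|\lesssim L^{-2}\rho^{-1}$. On $x\le-L$ we substitute $\alpha_y=(\ep\fh-\ep\eta_y-\sa_y\omega)/\sw$ and integrate the term with $\eta_y$ by parts. By \eqref{left}, the result is bounded by a multiple of
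\[
\int_{x\le-L}\frac\ep{\rho^2}\Big(\fh^2+\frac{\eta^2}{y^2}+\omega_y^2+\frac{\omega^2}{y^2\rho^2}\Big)dy\lesssim L^{-2}.
\]
This proves \eqref{cross}. Apply weak lower semicontinuity on the disjoint regions $|x|\le L$ and $|z|\ge1/L$, and let $L\to\infty$. We obtain $\liminf\mathsf P(\psi)\ge\mathsf P_0(\psi_0)+Q(\omega_*,p_*,\eta_*)$.

\emph{Step 4: positivity.} Let $K(\omega)=\int_0^1\omega_y^2+(2y^{-2}-\kappa^2)\omega^2$. Combining the previous steps with \eqref{E},
\begin{equation}\label{limit}
0\ge Q(\omega_*,p_*,\eta_*)+\Big(\int_1^\infty y^2(\pa_y\alpha_0)^2-\mu_0^2\Big)+K(\omega_0)+8\kappa^4m^2 .
\end{equation}
The bracket is nonnegative by the Cauchy--Schwarz inequality, since $\alpha_0\in L^2$ and $\alpha_0(1^+)=-\mu_0$. The function $\omega_1=y\sw_0'+\frac12\sw_0$ is orthogonal to $\sw_0$, and
\[
-\omega_1''+(2y^{-2}-\kappa^2)\omega_1=2\kappa^2\sw_0,\qquad \omega_1(1)=-1,\qquad \omega_1'(1)=-\tfrac32 .
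\]
Writing $\omega_0=\mu_0\omega_1+\omega_2$ with $\omega_2\in H_0^1(0,1)$, we find
\[
K(\omega_0)+8\kappa^4m^2=\mu_0^2+\tfrac12(\mu_0+4\kappa^2m)^2+K(\omega_2).
\]
Since $\sw_0>0$, the form $K$ is nonnegative on $H^1_0(0,1)$, and its kernel is spanned by $\sw_0$. So \eqref{limit} and Lemma \ref{pos} force $\mu_0=m=0$, $\omega_0=0$ and $\omega_*=0$.

Consequently $\int R^2V\omega^2$, the terms containing $Z$, and the integral in \eqref{cross} all tend to $0$. The other terms in \eqref{E} are squares, so they tend to $0$ as well. With Hardy's inequality for $\mb u$, this gives $\|\phi\|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Since $(\eta+w\alpha)_s=\fk-a_s\omega+w_s\alpha=O(|\mb v|)$, we have $|\frac d{ds}I^2|\lesssim\|\phi\|^2/s$. The integrand of $\mc Q$ is $\chi_2$ times the linearized density of the conservation law in \eqref{red}. The background gauge field vanishes where $\chi_2$ is not constant. Therefore
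\[
\frac d{ds}(s^2\mc Q)=\int r^2(\alpha_s\pa_s\chi_2-\alpha_r\pa_r\chi_2)\,dr+O\big(s^{-C}|\mb L\phi|_0+s\|\phi\|\big),
\]
and the integral is $O(R^{1/2}\|\phi\|)=O(s\|\phi\|)$. By Lemmas \ref{energy} and \ref{coer}, the function $\mc N=|\mc E|+I^2+\mc Q^2$ satisfies
\[
\dot{\mc N}\lesssim s^{-1}\mc N+s^{-C}|\mb L\phi|_0\,\mc N^{1/2}
\]
almost everywhere. Gr\"onwall's inequality and $|\phi|_1\lesssim s^{-C}\mc N^{1/2}$ give the claim.
\end{proof}

\subsection{Proof of the main result}\label{final}
\begin{proof}[Proof of Theorem \ref{main2}]
Every derivative of the coefficients of $\mb L$ is bounded by a power of $1/s$. Apply Proposition \ref{lin} to $\pa_s^j\phi$, and recover the other derivatives from the equation by elliptic regularity. By induction,
\begin{equation}\label{high}
|\phi(s)|_{j+1}\le C_j\sup_{\tau\le s}\tau^{-C_j}|\mb L\phi(\tau)|_j,\qquad j\ge0 .
\end{equation}
Let $\vartheta$ be smooth, with $\vartheta=0$ on $(0,1]$ and $\vartheta=1$ on $[2,\infty)$. Let $\mb N_2(\phi)$ be the remainder in the first-order Taylor expansion of $\mb N$ at $\bar\Phi$. For large $n$, let $\phi_n$ be the local smooth solution of
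\[
\mb L\phi_n=\mb N_2(\phi_n)-\vartheta(ns)\mb f,\qquad \phi_n=0\ \text{ for } s\le1/n .
\]
It is equivariant by uniqueness, and it is supported in $r\le s$ by finite speed of propagation. By Sobolev's inequality, $|\mb N_2(\phi)|_2\lesssim s^{-C}|\phi|_3^2$ if $|\phi|_3\le1$. Similarly, $|\mb N_2(\phi)|_j\lesssim_js^{-C_j}|\phi|_j|\phi|_{j+1}$ if $j\ge3$ and $|\phi|_j\le1$.

As long as $|\phi_n|_3\le1$, we thus have
\[
|\phi_n(s)|_3\le C\sup_{\tau\le s}\tau^{-C}\big(|\mb f(\tau)|_2+|\phi_n(\tau)|_3^2\big),
\]
with $C$ independent of $n$. By \eqref{err} and a continuity argument, $\phi_n$ exists and satisfies $|\phi_n|_3\le s^{C+1}$ on an interval $(0,T]$ independent of $n$. Iterating the inequality gives $|\phi_n|_3\lesssim_Ns^N$ for every $N$. The same bounds follow for each $|\phi_n|_j$ by induction. Indeed, on a short interval $(0,s_j]$ the nonlinear term in \eqref{high} can be absorbed, and on $[s_j,T]$ we use persistence of regularity. By the Arzel\`a--Ascoli theorem, a subsequence converges to a smooth $\phi=O(s^\infty)$, and $\Phi=\bar\Phi+\phi$ solves \eqref{semi}.

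The pointwise assertions now follow from Proposition \ref{formal} and \eqref{time}. Since $w=O(s)$, we have $|gw|\le\frac12$ after decreasing $T$. By dominated convergence and \eqref{w0}, the energy in $r\le YR$, for $Y\ge2$, tends to
\[
4\pi M\Big(\frac12\int_0^1\Big(\sw_0'^2+\frac{2\sw_0^2}{y^2}+\kappa^2\sw_0^2\Big)dy+\frac12\int_1^Y\frac{dy}{y^2}\Big)=4\pi M\Big(1-\frac1{2Y}\Big).
\]
This proves \eqref{conc}. Up to $O(s^\infty)$, the energy in $r\ge YR$ is that of $J(s+r)/r$, namely
\[
4\pi\Big(\frac{J(s+YR)^2}{2YR}+\int_{s+YR}^\infty J'^2\Big)\to4\pi\Big(\frac M{2Y}+\int_0^\infty J'^2\Big).
\]
The conserved energy therefore equals $4\pi M+4\pi\int_0^\infty J'^2$, which is less than $E_1$ by \eqref{Jsmall}.
\end{proof}

\end{document}
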